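\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\Km}{{\rm Km}}\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Pic}{{\rm Pic}}\newcommand{\Br}{{\rm Br}}
\newcommand{\Hom}{{\rm Hom}}\newcommand{\PSL}{{\rm PSL}}

\title[Kummer quotients of norm one tori]
{Rationality problem for Kummer quotients of norm one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the quotient of the generic norm one torus of degree $n$
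by inversion is retract rational if and only if $n$ is a prime number or $n=4$.
For every solvable quintic extension the quotient is rational,
although the torus is not stably rational when the Galois group has order $20$.
\end{abstract}

\maketitle

\section{Introduction}\label{seInt}

Let $k$ be a field of characteristic $0$, $L/k$ be a finite Galois extension
with group $G$, and $T$ be a $k$-torus split by $L$ with character lattice $M$.
Let $\iota:T\to T$ be the inversion $x\mapsto x^{-1}$. We call
\[
\Km(T)=T/\langle\iota\rangle
\]
the {\it Kummer quotient} of $T$. Its function field is
$L(M)^{G\times\langle\iota\rangle}$, where $\iota$ acts trivially on $L$ and by
$-1$ on $M$. This is a purely quasi-monomial action in the sense of
Hoshi, Kang and Kitayama \cite{HKK14}. The group is not faithful on $L$,
so the usual criteria in terms of the flabby class $[M]^{fl}$ do not apply.

A $k$-variety $X$ is {\it $k$-rational} if it is $k$-birational to a projective
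space, and {\it stably $k$-rational} if $X\times\bP^m$ is $k$-rational for some $m$.
It is {\it retract $k$-rational} if the identity of some dense open subset
of $X$ factors through an open subset of an affine space over $k$
(see \cite{Sal84}). Each property implies the next one, and each is preserved
by extension of $k$.

For a field extension $K/k$ of degree $n\geq 2$, let $T=R^{(1)}_{K/k}(\bG_m)$ be
the torus defined by $N_{K/k}(x)=1$. We take for $L$ the Galois closure, so
that $G\leq S_n$ permutes $\Omega=\{1,\ldots,n\}$ and
$M=\bZ[\Omega]/\bZ\cdot\sum_{\omega}\omega$.
We say that $K/k$ is {\it generic} if $L=k_0(t_1,\ldots,t_n)$ is a rational
function field, $k=L^{S_n}$ and $K=k(t_1)$.
Let $F_{20}\simeq C_5\rtimes C_4$ be the normalizer in $S_5$ of a subgroup of order $5$.

The rationality problem for $T$ itself is well studied
(see \cite{EM75}, \cite{CTS87}, \cite{LeB95}, \cite{CK00}, \cite{End11},
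\cite{HY17}, \cite{HHY20}). In the generic case, $T$ is retract $k$-rational
exactly when $n$ is prime, and stably $k$-rational exactly when $n\leq 3$.
For $G=F_{20}$, it is retract but not stably $k$-rational.

Less is known about $\Km(T)$. Purely quasi-monomial actions in dimensions
$2$ and $3$ are studied in \cite{HKK14} and by Hoshi and Kitayama \cite{HK20}.
Kummer quotients also enter the construction by Gong, Liang and Xu \cite{GLX}
of a retract rational complex variety which is not stably rational.
For $G=F_{20}$, they show by comparing Picard lattices that $\Km(T)$ is not
stably birational to $T$ \cite[Proposition 2.2]{GLX}.
Our first result determines the birational type of this fourfold.

\begin{theorem}\label{thmain1}
Let $K/k$ be a field extension of degree $2\leq n\leq 5$ whose Galois closure has
solvable group $G$, and let $T=R^{(1)}_{K/k}(\bG_m)$.
Then $\Km(T)$ is $k$-rational.
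In particular, this holds for $G=F_{20}$, where $[M]^{fl}$ is invertible and non-zero.
\end{theorem}

The cases $n\leq 4$ are elementary. In higher degrees we have the following obstruction.

\begin{theorem}\label{thmain2}
Let $K/k$ be a field extension of degree $n$ whose Galois closure has group
$G\leq S_n$, and let $T=R^{(1)}_{K/k}(\bG_m)$.
Assume that $G$ has a subgroup $V\simeq C_2\times C_2$ such that each element of
$V$ fixes a letter but $V$ fixes no letter.
Then $\Km(T)$ is not retract $k$-rational. This applies to the following groups:\\
{\rm (i)} $G=S_n$, where $n\geq 6$ is even;\\
{\rm (ii)} $G=A_n$, where $n\geq 6$ is even and $n\neq 8$;\\
{\rm (iii)} $\PSL_2(\bF_q)\leq G\leq S_{q+1}$, where $q\equiv 1\pmod 4$ and
$\Omega=\bP^1(\bF_q)$.
\end{theorem}

The third result settles the retract rationality problem in the generic case.

\begin{theorem}\label{thmain3}
Let $K/k$ be a field extension of degree $n\geq 2$ and $T=R^{(1)}_{K/k}(\bG_m)$.\\
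{\rm (i)} If $n$ is a prime number or $n=4$, then $\Km(T)$ is retract $k$-rational.\\
{\rm (ii)} If $K/k$ is generic and $n\geq 6$ is composite, then $\Km(T)$ is not
retract $k$-rational.
\end{theorem}

\begin{remark}\label{remopen}
These results fall short of a solution of the stable rationality problem.
We do not know whether $\Km(T)$ is stably $k$-rational for the generic extension
of prime degree $n\geq 5$. Nor do we settle the stable form of Noether's problem
for the dihedral groups $D_p$ over $\bQ$, which is also a question about a Kummer
quotient (see Example \ref{exDp}). Theorem \ref{thmain1} shows that a non-zero
invertible flabby class of the torus is not in itself an obstruction in such questions.
\end{remark}

The paper is arranged as follows. Section \ref{sePre} collects the known results
that we need. Theorem \ref{thmain1} is proved in Section \ref{seProof1} by relating
$\Km(T)$ to six points in the plane. Theorem \ref{thmain2} is proved in
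Section \ref{seProof2} by means of the Brauer group, and Theorem \ref{thmain3}
in Section \ref{seProof3} by means of valuations. No machine computation is used.

\section{Preliminaries: retract rationality and six points in the plane}\label{sePre}

We write $\cG=\Gal(\overline{k}/k)$ and $\overline{X}=X\times_k\overline{k}$.
A $G$-lattice is {\it invertible} if it is a direct summand of a permutation lattice.
For flabby classes we refer to \cite{CTS77} and \cite[Chapter 2]{Lor05}.

\begin{theorem}\label{thknown}
{\rm (i) (Saltman \cite[Theorem 3.14]{Sal84})}
A $k$-torus with character lattice $M$ is retract $k$-rational if and only if
$[M]^{fl}$ is invertible.\\
{\rm (ii) (Endo and Miyata \cite[Section 1]{EM75}, see also \cite{CTS77})}
The class $[M]^{fl}$ is invertible if and only if its restriction to each Sylow
subgroup is invertible. For a cyclic group it is always invertible.\\
{\rm (iii) (Saltman \cite{Sal84}, Kang \cite{Kan12})}
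Retract rationality is a stable birational invariant. If a field is retract
rational over $k(a)$, where $a$ is a variable, then it is retract rational over $k$.\\
{\rm (iv) (see Merkurjev \cite[Proposition 2.15]{Mer08})}
If $X$ is smooth, projective and retract $k$-rational, then $\Br(X)=\Br(k)$.
\end{theorem}

In (iv) we have $X(k)\neq\emptyset$, so the Hochschild--Serre spectral sequence gives
\begin{align}
H^1(\cG,\Pic\,\overline{X})=0.\label{eqH1}
\end{align}

Let $P=(\bP^2)^6/\!/{\rm SL}_3$ be the moduli space over $\bQ$ of six ordered points
in the plane, with the symmetric linearization. A general point of $P$ is
represented by a $3$-dimensional subspace $R\subset\overline{k}^{\,6}$, the row
space of the matrix of coordinates, up to scaling of the six columns.
The {\it Gale transform} $\gamma:R\mapsto R^\perp$ commutes with the action of $S_6$.
Let $E_j$ be the $j$-th elementary symmetric polynomial in $z_1,\ldots,z_6$.

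\begin{theorem}[{Coble, see \cite{DO88}, \cite[Section 2]{HMSV08}}]\label{thCoble}
For some $c\in\bQ^\times$, the variety $P$ is isomorphic to the double cover
\[
w^2=c\,(E_2^2-4E_4)
\]
of $\bP^4=\{E_1=0\}\subset\bP^5$. The covering involution is $\gamma$.
There is an outer automorphism $\vartheta$ of $S_6$ such that a permutation $g$
of the six points induces on $\bP^4$ the permutation $\vartheta(g)$ of $z_1,\ldots,z_6$.
\end{theorem}

The branch locus is the Igusa quartic. It is usually written as
$4\sum z_i^4-(\sum z_i^2)^2$, which equals $4(E_2^2-4E_4)$ when $E_1=0$.

\begin{theorem}[{Enriques, Swinnerton-Dyer \cite{SD72}, see also \cite{Sko93}}]\label{thdP5}
Every del Pezzo surface of degree $5$ over $k$, i.e.\ every $k$-form of
$\overline{M}_{0,5}$, is $k$-rational.
\end{theorem}

\begin{example}[Noether's problem for $D_p$]\label{exDp}
Let $p$ be an odd prime, $S=R_{\bQ(\zeta_p)/\bQ}(\bG_m)$ and $T=S/\langle\zeta_p\rangle$.
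Translation by $\zeta_p$ and inversion generate a faithful action of the dihedral
group $D_p$ on $S$, with quotient $\Km(T)$.
The twist of $S$ by a $D_p$-torsor is a torsor under a quadratic twist $S'$ of $S$,
and its class is killed by $p$. The torus $S'$ is a Weil restriction of a
one-dimensional torus, so it is rational and its $H^1$ is killed by $2$.
Hence every such twist of $S$ is rational.
For a faithful linear representation $W$ of $D_p$, it follows that
$(S\times W)/D_p$ is rational over both $W/D_p$ and $\Km(T)$.
Thus $W/D_p$ and $\Km(T)$ are stably birational over $\bQ$.
\end{example}

\section{Proof of Theorem \ref{thmain1}}\label{seProof1}

We prepare three lemmas. Let $e_j$ be the $j$-th elementary symmetric polynomial in
$u_1,\ldots,u_n$, with $e_0=1$. Give $u_i$ weight $1$ and $y$ weight $2$.
The group $S_n$ permutes the $u_i$ and fixes $y$.

\begin{lemma}\label{lemmodel}
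For $2\leq n\leq 5$, the variety $\Km(T)$ is $k$-birational to the twist by
$\cG\to G\leq S_n$ of the weighted hypersurface
\begin{align}
\sum_{0\leq 2j\leq n-1}e_{n-1-2j}\,y^j=0.\label{eqmodel}
\end{align}
\end{lemma}
\begin{proof}
The torus $T$ is the twist of $\{x_1\cdots x_n=1\}$.
The substitution $x_i=(u_i+s)/(u_i-s)$ is an $S_n$-equivariant birational map
from $\bP^n$, with coordinates $(u_1:\cdots:u_n:s)$, to $\bG_m^n$.
It turns $\iota$ into $s\mapsto -s$. We have
\[
\prod_{i=1}^n(u_i+s)-\prod_{i=1}^n(u_i-s)=2s\sum_j e_{n-1-2j}\,s^{2j},
\]
and the hyperplane $s=0$ is contracted to the identity element.
Hence $x_1\cdots x_n=1$ corresponds to the vanishing of the last sum.
Putting $y=s^2$ gives the quotient by $\iota$.
\end{proof}

For $n=5$, put $w=2y+e_2$. Then (\ref{eqmodel}) becomes $w^2=e_2^2-4e_4$.
The next lemma shows that the action of $S_5$ on this fourfold extends to $S_6$.

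\begin{lemma}\label{lemIgusa}
Let $n=5$. Put $z_i=u_i-e_1/3$ for $1\leq i\leq 5$ and $z_6=2e_1/3$.
Then $u\mapsto z$ is an $S_5$-equivariant linear isomorphism onto $\{E_1=0\}$, and
\[
E_2^2-4E_4=e_2^2-4e_4.
\]
\end{lemma}
\begin{proof}
The inverse map is $u_i=z_i+z_6/2$. Write $e_1=3h$ and $f(X)=\prod_{i=1}^5(X+u_i)$.
Then $\prod_{i=1}^6(X+z_i)=(X+2h)f(X-h)$, where
\begin{align*}
f(X-h)={}&X^5-2hX^4+(e_2-2h^2)X^3+(e_3-3he_2+8h^3)X^2\\
&+(e_4-2he_3+3h^2e_2-7h^4)X+f(-h).
\end{align*}
Comparing coefficients, we get
\[
E_1=0,\qquad E_2=e_2-6h^2,\qquad E_4=e_4-3h^2e_2+9h^4.
\]
The identity follows.
\end{proof}

Let $S_5'\leq S_6$ be the stabilizer of the sixth point of the plane.
The relation between $P$ and the quintic del Pezzo surface is classical; see
Cheltsov, Kuznetsov and Shramov \cite{CKS20} for an $S_5'$-equivariant model of $P$
as a $\bP^2$-bundle over that surface.
We need a model which also accounts for $\gamma$.

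\begin{lemma}\label{lemprod}
There is a birational map
$\Phi=(\Phi_1,\Phi_2):P\dashrightarrow\overline{M}_{0,5}\times\overline{M}_{0,5}$
over $\bQ$ under which $S_5'$ acts diagonally and $\gamma$ exchanges the factors.
\end{lemma}
\begin{proof}
For general points $p_1,\ldots,p_6$, let $\Phi_1$ be the configuration of
$p_1,\ldots,p_5$ on the conic through them, and let $\Phi_2$ be their projection
from $p_6$. Both maps are $S_5'$-equivariant.

The value of $\Phi_1$ determines $p_1,\ldots,p_5$ up to ${\rm PGL}_3$.
Once these are fixed, giving $p_6$ amounts to giving a map of degree $2$ from the
conic to $\bP^1$, up to automorphisms of the target. Two maps of degree $2$ which
agree at five points are equal. Hence $\Phi$ is generically injective.
Both varieties have dimension $4$, so $\Phi$ is birational.

Let $R\subset\overline{k}^{\,6}$ represent the six points, and let $\pi$ be the
projection to the first five coordinates. Then $\Phi_2(R)$ is represented by the
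$2$-dimensional space $R\cap\overline{k}^{\,5}$.
Let $c_1,\ldots,c_5$ be affine parameters of $p_1,\ldots,p_5$ on the conic.
After scaling the columns, $\pi(R)$ is spanned by the vectors $(c_i^r)_i$, $0\leq r\leq 2$.
By Lagrange interpolation,
\[
\sum_{i=1}^5\frac{c_i^r}{\prod_{j\neq i}(c_i-c_j)}=0\qquad(0\leq r\leq 3).
\]
Hence $\pi(R)^\perp$ is spanned by $(1)_i$ and $(c_i)_i$ up to scaling of the columns,
and so it represents $\Phi_1(R)$.
Since $\pi(R)^\perp=R^\perp\cap\overline{k}^{\,5}$, we obtain $\Phi_1=\Phi_2\circ\gamma$.
\end{proof}

{\it Proof of Theorem \ref{thmain1}.}

(1) The case $n\leq 4$. Equation (\ref{eqmodel}) reads $e_1=0$, $e_2+y=0$ and
$e_3+e_1y=0$ for $n=2$, $3$ and $4$ respectively. For $n=2$ its twist is a line.
For $n=3,4$ we may eliminate $y$, and the twist is birational to the projective
space of the $k$-vector space $K$.

(2) The case $n=5$. By Lemma \ref{lemmodel} and Lemma \ref{lemIgusa},
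$\Km(T)$ is $k$-birational to the twist $Y$ of
\[
\{w^2=E_2^2-4E_4,\ E_1=0\}
\]
by $\rho:\cG\to G\leq S_5\leq S_6$, where $S_6$ permutes the $z_i$.
After multiplying $w$ by $\sqrt{c}$, Theorem \ref{thCoble} identifies
$\overline{Y}$ with $P_{\overline{k}}$. Thus $Y$ is the twist of $P_k$ by a cocycle
$(a_\sigma)$, where $a_\sigma$ is an automorphism of the double cover which induces
$\rho(\sigma)$ on $\bP^4$. It follows that
\[
a_\sigma=\vartheta^{-1}(\rho(\sigma))\,\gamma^{\varepsilon(\sigma)},
\qquad\varepsilon(\sigma)\in\bZ/2\bZ.
\]
These automorphisms are defined over $\bQ$, so $\varepsilon$ is a homomorphism.

Since $G\leq S_5$ is transitive and solvable, it has a normal subgroup of order $5$.
So has $\vartheta^{-1}(G)$. A subgroup of order $5$ of $S_6$ fixes exactly one letter,
and its normalizer fixes that letter too. After renumbering the six points of the
plane, we may therefore assume that $\vartheta^{-1}(G)\leq S_5'$.

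Let $D$ be the twist of $\overline{M}_{0,5}$ by $\vartheta^{-1}\circ\rho$, and let $k'$
be the quadratic \'etale $k$-algebra given by $\varepsilon$.
By Lemma \ref{lemprod}, $Y$ is $k$-birational to $R_{k'/k}(D_{k'})$.
By Theorem \ref{thdP5}, this is $k$-birational to $R_{k'/k}(\bA^2)\simeq\bA^4$.\qed

\begin{example}
Let $K=\bQ(\sqrt[5]{2})$, so that $G=F_{20}$.
The fourfold $N_{K/\bQ}(x)=1$ is not stably $\bQ$-rational, while its quotient by
$x\mapsto x^{-1}$ is $\bQ$-rational.
\end{example}

\section{Proof of Theorem \ref{thmain2}}\label{seProof2}

We may replace $k$ by $L^V$. Then $\cG$ acts on $\Omega$ and $M$ through its quotient $V$.
By assumption, the stabilizers of the letters in $V$ have order $1$ or $2$, and all
three subgroups of order $2$ occur. In particular $n\geq 6$.

Step 1. We describe the Picard group (compare \cite[Proposition 2.2]{GLX}).
Put $U'=T\setminus T[2]$ and $U=U'/\langle\iota\rangle$. Then $U'\to U$ is an \'etale
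double cover. Since $T[2]$ has codimension at least $2$, we have
$\Pic\,\overline{U'}=0$ and $\overline{k}[U']^\times=\overline{k}^\times\times M$.
Hence $\overline{k}[U]^\times=\overline{k}^\times$, and
\[
\Pic\,\overline{U}\simeq H^1(\langle\iota\rangle,\overline{k}^\times\times M)
\simeq\{\pm1\}\times M/2M
\]
as $\cG$-modules. Let $X$ be a smooth projective compactification of $U$. We get
\begin{align}
0\to B\to\Pic\,\overline{X}\to\{\pm1\}\times M/2M\to 0,\label{eqPic}
\end{align}
where $B$ is the permutation lattice on the boundary divisors.

Step 2. We construct a non-zero class $\xi\in H^1(V,M/2M)$ which vanishes on every
cyclic subgroup of $V$. For $W\leq V$, the sequence
$0\to\bF_2\to\bF_2[\Omega]\to M/2M\to 0$ and Shapiro's lemma give an exact sequence
\begin{align}
\Hom(W,\bF_2)\to\bigoplus_{\omega\in W\backslash\Omega}\Hom(W_\omega,\bF_2)
\to H^1(W,M/2M),\label{eqSha}
\end{align}
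where $W_\omega$ is the stabilizer and the first map is restriction.
For $W=V$, let $\eta$ be the element of the middle term whose component is non-zero
whenever $V_\omega\neq 1$. Let $\xi$ be its image.
No character of $V$ is non-zero on all three involutions, so $\xi\neq 0$.

Now let $|W|=2$. The restriction of $\eta$ to $W$ has a non-zero component at each
letter fixed by $W$, and the other summands in (\ref{eqSha}) are zero.
Thus it is the image of the non-zero character of $W$, and $\xi|_W=0$.

Step 3. Inflation is injective on $H^1$. Hence $\xi$ gives a non-zero class in
$H^1(\cG,\Pic\,\overline{U})$ which vanishes on all procyclic closed subgroups.
Its image in $H^2(\cG,B)$ under (\ref{eqPic}) vanishes on these subgroups too.
By Shapiro's lemma, $H^2(\cG,B)$ is a direct sum of groups $\Hom(\cG_i,\bQ/\bZ)$
for open subgroups $\cG_i$, and a character which vanishes on all procyclic
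subgroups is zero. So this image is zero, and $\xi$ lifts to a non-zero element of
$H^1(\cG,\Pic\,\overline{X})$.
By (\ref{eqH1}), $\Km(T)$ is not retract $k$-rational.

Step 4. We exhibit $V$ in the cases (i)--(iii).
Let $W_1,W_2,W_3$ be the subgroups of order $2$ of $V=C_2\times C_2$.
Consider the $V$-set with $m_i\geq 1$ orbits $V/W_i$ for each $i$ and $r$ regular orbits.
For (i), take $(m_1,m_2,m_3)=(1,1,n/2-2)$ and $r=0$.

The generator of $W_1$ acts as a product of $m_2+m_3+2r$ transpositions, and
similarly for $W_2$ and $W_3$. So for (ii) we take $(m_1,m_2,m_3)=(1,1,1)$ if
$n\equiv 2\pmod 4$ and $(2,2,2)$ if $n\equiv 0\pmod 4$, and fill up with regular orbits.

For (iii), we use the subgroup from Hasegawa, Hoshi and Yamasaki
\cite[proof of Theorem 1.3]{HHY20}. Its involutions are $x\mapsto -x$,
$x\mapsto -1/x$ and $x\mapsto 1/x$, which lie in $\PSL_2(\bF_q)$ because $-1$ is a
square in $\bF_q$. Their fixed sets $\{0,\infty\}$, $\{\pm\sqrt{-1}\}$ and $\{\pm1\}$
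are non-empty and disjoint.\qed

\section{Proof of Theorem \ref{thmain3}}\label{seProof3}

For odd composite $n$ we use the following theorem. Its proof follows a rational
curve along a path of valuations, in the spirit of specialization of
$R$-equivalence (cf.\ Koll\'ar \cite{Kol04}).

\begin{theorem}\label{thodd}
Let $p$ be an odd prime, $m\geq 3$, and $F=k_1(s,t)$ be a rational function field
over a field $k_1$ of characteristic $0$. Let $T$ be the norm one torus of the
\'etale $F$-algebra
\[
A=F(\sqrt[p]{s})\times F(\sqrt[p]{t})\times F(\sqrt[p]{st})^{m-2}.
\]
Then $\Km(T)$ is not retract $F$-rational.
\end{theorem}
\begin{proof}
Let $N_1,N_2,N_3:T\to\bG_m$ be the norms of the first factor, of the second factor,
and of the product of the remaining factors. Then $N_1N_2N_3=1$, and
$N_i+N_i^{-1}$ is a regular function on $\Km(T)$.
Fix an irrational number $\theta\in\bR$. Let $v$ be the valuation of $F$, trivial on
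$k_1$, with $v(s)=1$ and $v(t)=\theta$. Its value group is $\Gamma=\bZ+\bZ\theta$.

Suppose that the identity of a dense open subset $U\subset\Km(T)$ factors through an
open subset of an affine space.

Step 1. We join two points by a rational curve. Since $p$ is odd, the element
$x_0=(\sqrt[p]{s},\sqrt[p]{t},1/\sqrt[p]{st},1,\ldots,1)$ lies in $T(F)$ and
$N_1(x_0)=s$. The group $T(F)$ is Zariski dense, hence so are $T(F)^p$ and $x_0T(F)^p$.
Choose $x_+\in T(F)^p$ and $x_-\in x_0T(F)^p$ with images in $U$.
The line through the corresponding points of the affine space gives a rational map
$\varphi:\bP^1\dashrightarrow U$ over $F$. We choose the coordinate $u$ on $\bP^1$ so that
$\varphi$ is defined at $0$ and $\infty$ and sends them to the images of $x_+$ and $x_-$.
The generic point of $\varphi$ lifts to a point $x\in T(E)$, where $[E:F(u)]\leq 2$.
Put $f_i=N_i(x)+N_i(x)^{-1}\in F(u)$.

Step 2. For $b\in\bR$, let $v_b$ be the valuation of $F(u)$ given by
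\[
v_b\Bigl(\sum_j c_ju^j\Bigr)=\min_j\,(v(c_j)+jb).
\]
Its value group $\Gamma_b=\Gamma+\bZ b$ is free abelian of rank at least $2$.
For $i=1,2$, define
\[
\lambda_i(b)=\max\{0,-v_b(f_i)\},
\]
where $v_b(0)=+\infty$. For any extension $w$ of $v_b$ to $E$, we have
$\lambda_i(b)=|w(N_i(x))|$.

The functions $\lambda_i$ are continuous on $\bR$. There is a subdivision of $\bR$
into finitely many intervals $I$ such that
\begin{align}
\lambda_i(b)=\alpha_i+\beta_i\theta+\delta_ib\qquad(b\in I)\label{eqlin}
\end{align}
with integers $\alpha_i,\beta_i,\delta_i$ depending only on $I$.
Since $f_i$ is regular at $0$ and $\infty$, we also have
\begin{align}
\lambda_i(b)=|v(N_i(x_+))|\quad(b\gg0),\qquad
\lambda_i(b)=|v(N_i(x_-))|\quad(b\ll0).\label{eqends}
\end{align}

Step 3. We claim that for each $I$ there is $c_I\in\bF_p$ such that
\begin{align}
(\alpha_1,\beta_1,\delta_1)\equiv(\pm c_I,0,0),\qquad
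(\alpha_2,\beta_2,\delta_2)\equiv(0,\pm c_I,0)\pmod p.\label{eqcong}
\end{align}
Choose $b\in I$ such that $1,\theta,b$ are linearly independent over $\bQ$.
Let $w$ be an extension of $v_b$ to $E$, with value group $\Gamma_w$.
Since $[\Gamma_w:\Gamma_b]\leq 2$ and $p$ is odd, the classes of $1,\theta,b$ form a
basis of $\Gamma_w/p\Gamma_w$.

For $a\in\{s,t,st\}$ we have $w(a)\notin p\Gamma_w$. Hence $w$ has a unique extension
to $E(\sqrt[p]{a})$, with value group $\Gamma_w+\bZ\,w(a)/p$.
So the norm of any non-zero element of $E(\sqrt[p]{a})$ has value in
$p\Gamma_w+\bZ\,w(a)$. Therefore
\[
w(N_1(x))\equiv c_1,\quad w(N_2(x))\equiv c_2\theta,\quad
w(N_3(x))\equiv c_3(1+\theta)\pmod{p\Gamma_w}
\]
for some $c_1,c_2,c_3\in\bF_p$. These three values have sum zero, so $c_1=c_2=-c_3$.
This proves (\ref{eqcong}) with $c_I=c_1$.

Step 4. By (\ref{eqends}) and the choice of $x_\pm$, we have $c_I=0$ on the rightmost
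interval and $c_I\neq 0$ on the leftmost one. Hence there are adjacent intervals
$I,I'$ with $c_I=0$ and $c_{I'}\neq 0$. Let $b$ be their common end point.
By continuity, (\ref{eqlin}) holds at $b$ for both intervals.

From $I$ we get $\lambda_1(b),\lambda_2(b)\in p\Gamma_b$. From $I'$ we get
$\lambda_1(b)\equiv\pm c_{I'}$ and $\lambda_2(b)\equiv\pm c_{I'}\theta$ modulo $p\Gamma_b$.
Thus $1,\theta\in p\Gamma_b$, and $\Gamma_b/p\Gamma_b$ is generated by $b$.
This is impossible, because $\Gamma_b$ is free of rank at least $2$.
\end{proof}

\begin{remark}
The method of Section \ref{seProof2} cannot prove Theorem \ref{thodd}.
There $T$ is split by an extension with group $C_p\times C_p$. We may take for $X$
the twist of an equivariant compactification, so that Galois acts on (\ref{eqPic})
through this group. The quotient in (\ref{eqPic}) is a $2$-group, and therefore
(\ref{eqH1}) holds over every extension of $F$.
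\end{remark}

{\it Proof of Theorem \ref{thmain3}.}

(i) By Theorem \ref{thmain1}, we may assume that $n$ is an odd prime.
Let $\iota$ act on $\bA^1$ by $z\mapsto -z$, and put $a=z^2$.
By Hilbert's Theorem 90, $(T\times\bA^1)/\langle\iota\rangle$ is $k$-birational to
$\Km(T)\times\bA^1$. Its function field is also that of the $k(a)$-torus split by
$L(z)$ whose character lattice is the $(G\times\langle\iota\rangle)$-lattice $M$.
By Theorem \ref{thknown} (i)--(iii), it suffices to show that $[M]^{fl}$ is invertible
on each Sylow subgroup of $G\times\langle\iota\rangle$.

The Sylow $n$-subgroup is cyclic, so Theorem \ref{thknown} (ii) applies to it.
For a prime $l\neq n$, a Sylow $l$-subgroup of $G$ fixes a letter, and the other
$n-1$ letters give a basis of $M$. A Sylow $l$-subgroup of
$G\times\langle\iota\rangle$ permutes this basis up to sign. The corresponding torus
is a product of Weil restrictions of one-dimensional tori. It is rational,
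so its flabby class is invertible.

(ii) If $n$ is even, this is Theorem \ref{thmain2} (i).
Otherwise write $n=pm$, where $p$ is an odd prime and $m\geq 3$.
Let $A_0$ be the algebra of Theorem \ref{thodd} over $k_0(s,t)$, with basis
$a_1,\ldots,a_n$. Let $k_1=k_0(y_1,\ldots,y_n)$ with new variables $y_i$, and put
$F=k_1(s,t)$ and $A=A_0\otimes F$.

The $n$ conjugates of $\sum y_ia_i\in A$ are linearly independent linear forms in the
$y_i$. Hence this element generates $A$, and the coefficients of its characteristic
polynomial are algebraically independent over $k_0$.
They define an embedding $k\to F$ with $K\otimes_kF\simeq A$.
By Theorem \ref{thodd}, $\Km(T)_F$ is not retract $F$-rational.
Therefore $\Km(T)$ is not retract $k$-rational.\qed

\end{document}
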